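\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\FC}{\mathscr{F}C_{0,T}^{\infty}}

\begin{document}

\title[The optimal spectral gap estimate on path space]
{The optimal spectral gap estimate on Riemannian path space
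under pinched Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best lower bound, in terms of the time horizon $T$ and of
curvature bounds $k_1\le\Ric^Z\le k_2$, for the spectral gap of the
Ornstein-Uhlenbeck operator on Riemannian path space. The same constant is
optimal in the log-Sobolev inequality, and it remains optimal if one only
admits Brownian motion without drift. It improves the estimates of Fang-Wu
and Cheng-Thalmaier. For $k_1>0$ it gives a gap of at least
$4k_1k_2/(k_1+k_2)^2$ for all $T$, and for $k_1=0$ a gap of at least
$(1+k_2T/4)^{-1}$. We also find the exact first order term of the gap of a
given manifold as $T\to0$, and the optimal estimate for evolving manifolds.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Let $(M,g)$ be a complete connected Riemannian manifold of dimension $d$
without boundary, let $Z$ be a $C^1$ vector field, and put
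$L=\frac12(\Delta+Z)$. We regard the Bakry-Emery curvature of $L$ as the
field of endomorphisms $\Ric^Zv=\Ric^\sharp v-\nabla_vZ$. Given constants
$k_1\le k_2$, we set $k=(k_1+k_2)/2$, $\tilde k=(k_2-k_1)/2$ and work under
the pinching condition
\begin{equation}\label{pinch}
 \|\Ric^Z-k\,\id\|\le\tilde k ,
\end{equation}
where $\|\cdot\|$ is the operator norm. If $\Ric^Z$ is symmetric, for
instance if $Z$ is a gradient, this says exactly that
$$k_1\le\Ric^Z\le k_2 .$$
For general $Z$, \eqref{pinch} is the form in which the two-sided bound is
used in \cite{CT}; see also Remark \ref{nonsym}. Our subject is the size of
the spectral gap on the path space of $M$ under this condition.

The question has a long history. The calculus on path space rests on
Driver's quasi-invariance theorem \cite{D92} and on the integration by parts
formula \cite{FM93}. Fang \cite{F94} proved that there is a gap when $M$ is
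compact, and log-Sobolev inequalities were obtained by Aida and Elworthy
\cite{AE}, Hsu \cite{H97}, and Capitaine, Hsu and Ledoux \cite{CHL}. Aida
\cite{A96} studied the asymptotics of the gap. Naber \cite{Naber} showed that
suitable inequalities on path space characterize a bound on $\|\Ric\|$.

Estimates that use the lower and the upper curvature bound separately are due
to Fang and Wu \cite{FW}. They were refined by Cheng and Thalmaier \cite{CT}
and carried over to manifolds with boundary by Wu \cite{Wu}. As far as we
know, \cite[Theorem 1.1]{CT} is the best estimate available under
\eqref{pinch}. In all three papers the damped gradient is compared with the
intrinsic one by taking norms under an integral sign, which discards the
cancellations produced by positive curvature. Here we compute the norm of the
operator relating the two gradients in the worst case, and we prove that the
resulting estimate cannot be improved.

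We first fix the setting. Let $B$ be a Brownian motion in $\R^d$ with its
completed natural filtration $(\mathscr F_t)$. The $L$-diffusion $X$ from
$x\in M$ and its horizontal lift $u$ to the orthonormal frame bundle satisfy
$$\vd X_t=u_t\circ\vd B_t+\tfrac12Z(X_t)\,\vd t,\qquad X_0=x .$$
Under \eqref{pinch} the process does not explode. For $T>0$, let $\FC$ be the
class of functionals $F=f(X_{t_1},\dots,X_{t_m})$ with $0<t_1<\dots<t_m\le T$
and $f\in C_0^\infty(M^m)$. The intrinsic gradient, read in the moving frame,
and the Dirichlet form are
$$D_tF=\sum_{i=1}^m\one_{\{t<t_i\}}\,u_{t_i}^{-1}\nabla_if(X_{t_1},\dots,X_{t_m}),
\qquad \cE(F,F)=\E\int_0^T|D_tF|^2\,\vd t .$$
The generator $\cL$ of $\cE$ is the Ornstein-Uhlenbeck operator, and
$$\gap(\cL)=\inf\big\{\cE(F,F)/\Var F:\ F\in\FC,\ \Var F>0\big\}.$$

The optimal constant $\Lambda(T,k_1,k_2)$ is defined as follows. If
$k_1=k_2\ge0$, put $\Lambda(T,k_1,k_2)=1$. Otherwise let
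$$\rho(p)=|p-k_1|\vee|p-k_2|=|p-k|+\tilde k,\qquad
\eta_*=\begin{cases}(\tilde k/k)^2,&k_1>0,\\ 1,&k_1\le0,\end{cases}$$
and
\begin{equation}\label{Phi}
 \Phi(\eta)=\int_0^\infty\frac{2\eta\,\vd p}{\rho(p)^2-\eta p^2},
 \qquad 0<\eta<\eta_* .
\end{equation}
We check in Section \ref{S2} that $\Phi$ is an increasing bijection onto
$(0,\infty)$, and we put
\begin{equation}\label{Lambda}
 \Lambda(T,k_1,k_2)=\frac1{1-\eta_T},\qquad\text{where }\ \Phi(\eta_T)=T .
\end{equation}

\begin{theorem}\label{th1}
Under \eqref{pinch}, for every starting point and every $T>0$,
\begin{equation}\label{main}
 \gap(\cL)^{-1}\le\Lambda(T,k_1,k_2).
\end{equation}
This is optimal for all $T>0$ and $k_1\le k_2$. More precisely, for each
$\varepsilon>0$ there are examples of both of the following kinds which
satisfy \eqref{pinch} and have
$\gap(\cL)^{-1}>\Lambda(T,k_1,k_2)-\varepsilon$ for some starting point:
\begin{enumerate}[\rm(a)]
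\item $M=\R^d$, with $d\ge1$ prescribed, and $Z$ is a smooth gradient field;
\item $Z=0$, and $M$ is a sphere with a rotationally symmetric metric if
$k_1+k_2>0$, a hyperbolic or Euclidean space if $k_1+k_2\le0$.
\end{enumerate}
\end{theorem}

Hence no bound that depends only on $T,k_1,k_2$ can be smaller than
$\Lambda$ for any value of these parameters. The dimension in (b) depends on
$\varepsilon$; we do not determine the best constant for $Z=0$ in a fixed
dimension.

\begin{remark}\label{explicit}
The integral \eqref{Phi} is elementary. Unless $k_1=k_2\ge0$, we have
$\Lambda(T,k_1,k_2)=\cosh^2z$, where $z$ is the unique positive solution of
\begin{align}
 z\tanh z&=\frac{|k_1|T}2 &&\text{if } k\le0,\label{z1}\\
 z\tanh z+2\sinh^2z&=\frac{k_2T}2 &&\text{if } k>0,\ k_1=0,\label{z2}\\
 \Big[\Big(\frac1{k_1}+\frac1{k_2}\Big)\artanh\Big(\frac k{\tilde k}\tanh z\Big)
 -\frac z{k_1}\Big]\tanh z&=\frac T2 &&\text{if } k>0,\ k_1\ne0.\label{z3}
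\end{align}
In particular, the upper bound $k_2$ has no effect as long as $k_1+k_2\le0$.
\end{remark}

The next result describes the constant for short and for long times.

\begin{theorem}\label{th2}
Write $\Lambda=\Lambda(T,k_1,k_2)$. As $T\to0$,
\begin{enumerate}[\rm(i)]
\item if $k_1+k_2>0$, then
$\displaystyle\Lambda=1+\frac{k_2-k_1}{3k_2+k_1}\,\frac{k_2T}2+O(T^2)$;
\item if $k_1+k_2\le0$, then
$\displaystyle\Lambda=1+\frac{|k_1|T}2+\frac{k_1^2T^2}6+O(T^3)$.
\end{enumerate}
Moreover,
\begin{enumerate}[\rm(i)]\setcounter{enumi}{2}
\item if $k_1>0$, then $\displaystyle\Lambda\le\frac{(k_1+k_2)^2}{4k_1k_2}$
for all $T$, with equality in the limit $T\to\infty$;
\item if $k_1=0$, then $\Lambda\le1+k_2T/4$ for all $T$, and
$\Lambda/T\to k_2/4$ as $T\to\infty$;
\item if $k_1<0$, then $\e^{k_1T}\Lambda$ converges as $T\to\infty$, to
$\frac14$ if $k_1+k_2\le0$ and to $\frac14(k_2/|k_1|)^{1+k_1/k_2}$ otherwise.
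\end{enumerate}
\end{theorem}

\begin{remark}
The table compares the leading terms of $\Lambda$ with those of the bound for
$\gap(\cL)^{-1}$ in \cite[Theorem 1.1]{CT}, which includes that of \cite{FW}.
$$\renewcommand{\arraystretch}{1.7}
\begin{array}{l|c|c}
 &\text{Cheng-Thalmaier}&\Lambda\\ \hline
 k_1>0,\ T\to\infty&\frac{(k_1+k_2)^2}{k_1^2}&\frac{(k_1+k_2)^2}{4k_1k_2}\\
 k_1=0<k_2,\ T\to\infty&\frac18k_2^2T^2&\frac14k_2T\\
 k_1+k_2>0,\ T\to0&1+\frac{k_2T}2&1+\frac{k_2-k_1}{3k_2+k_1}\frac{k_2T}2\\
 k_1+k_2<0,\ T\to0&1+\frac{|k_1|T}2+\frac{7k_1^2+k_2^2}{32}T^2
 &1+\frac{|k_1|T}2+\frac{k_1^2}6T^2
\end{array}$$
Thus for $k_1+k_2>0$ the improvement appears already at first order in $T$,
and for $k_1=0$ the order of growth drops from quadratic to linear. If
$\Ric^Z=k\,\id$ with $k>0$, as on a round sphere, then $\gap(\cL)=1$ for all
$T$ (see \eqref{gaple1}), whereas the earlier bound tends to $4$.
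\end{remark}

The examples in Theorem \ref{th1} depend on $T$. On a given manifold, the
first order term of the gap is determined by the curvature at the starting
point.

\begin{theorem}\label{th3}
Assume \eqref{pinch}, and let $Z$ be smooth and $\Ric^Z_x$ symmetric with
least eigenvalue $\kappa$. Put $\kappa^-=(-\kappa)\vee0$. Then for the paths
starting at $x$,
$$\gap(\cL)=1-\frac{\kappa^-}2\,T+o(T)\qquad\text{as }T\to0 .$$
\end{theorem}

For $Z=0$, and under a growth condition on the curvature tensor and its
derivative, Fang and Wu \cite[Section 4]{FW} placed $\gap(\cL)$ between
$1-(|k_1|\vee|k_2|)T/2+o(T)$ and $1+\kappa T/2+o(T)$. This settles the
Einstein case with $\kappa\le0$. Theorem \ref{th3} closes the remaining
interval.

Inequalities on the path space of a manifold with a time-dependent metric were
developed by Cheng \cite{Ch} and by Haslhofer and Naber \cite{HN}, and
\cite[Section 3]{CT} contains a spectral gap estimate with time-dependent
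curvature bounds. Our method gives the optimal constant there as well.

Several of our tools are borrowed. The reduction to the damped gradient is
that of \cite{F94,CHL,FW,CT}. Bounding the $L^2$-norm of a linear system by
completing a square with a Riccati equation is the bounded real lemma of
control theory, see \cite{BEFB}. The approximation of a drift by a warped
product with fibres of large dimension goes back to Lott \cite{Lott}. Gaussian
approximation around a deterministic path was applied to spectral gaps on loop
spaces by Aida \cite{A14}, and for Gaussian processes the link between the gap
and an operator norm also appears in \cite{WW}.

Section \ref{S2} starts with the optimal log-Sobolev and Poincar\'e
inequalities and then proves the results stated above. Section \ref{S3}
treats evolving manifolds.

\section{Proofs of main results}\label{S2}

We write $\langle\cdot,\cdot\rangle_2$ and $\|\cdot\|_2$ for the inner product
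and the norm of $L^2([0,T];\R^d)$. Let $A:[0,T]\to\R^{d\times d}$ be bounded
and measurable. For $v\in L^2([0,T];\R^d)$ let $y$ solve
\begin{equation}\label{ode}
 y_t'+\tfrac12A_ty_t=v_t,\qquad y_0=0,
\end{equation}
and define $S_Av=y'$. If $J_{t,s}$ is given by
$\partial_tJ_{t,s}=-\frac12A_tJ_{t,s}$ and $J_{s,s}=\id$, then
$y_t=\int_0^tJ_{t,s}v_s\,\vd s$. So $S_A-\id$ is an integral operator whose
kernel is bounded in terms of $T$ and $\sup_t\|A_t\|$. It is therefore compact,
and $1\le\|S_A\|<\infty$. For a step function
$\varphi=\sum_ic_i\one_{[0,t_i)}$ we have
$\langle\varphi,S_Av\rangle_2=\sum_i\langle c_i,y_{t_i}\rangle$, whence
\begin{equation}\label{adjoint}
 (S_A^*\varphi)_s=\sum_i\one_{\{s<t_i\}}\,J_{t_i,s}^*\,c_i .
\end{equation}

On path space we take $A_t=u_t^{-1}\Ric^Z_{X_t}u_t$. The damped gradient of
$F\in\FC$ is
$$\tilde D_tF=\sum_{i=1}^m\one_{\{t<t_i\}}\,J^*_{t_i,t}\,u_{t_i}^{-1}
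 \nabla_if(X_{t_1},\dots,X_{t_m}),$$
so that, by \eqref{adjoint},
\begin{equation}\label{damped}
 \tilde DF=S_A^*DF\qquad\text{almost surely}.
\end{equation}
We use two known facts, valid when $\Ric^Z$ is bounded (see \cite{CHL},
\cite{ELL}, \cite[Chapter 4]{Wang}, and \cite[Section 2]{FW} for this
formulation). For $F\in\FC$, with
$\Ent(F^2)=\E[F^2\log F^2]-\E[F^2]\log\E[F^2]$,
\begin{gather}
 F=\E F+\int_0^T\big\langle\E[\tilde D_tF\,|\,\mathscr F_t],\vd B_t\big\rangle,
 \label{CO}\\
 \Ent(F^2)\le2\,\E\|\tilde DF\|_2^2 .\label{dLSI}
\end{gather}

\begin{theorem}\label{LSI}
Assume \eqref{pinch}. For all $F\in\FC$,
\begin{enumerate}[\rm(i)]
\item $\Ent(F^2)\le2\Lambda(T,k_1,k_2)\,\cE(F,F)$;
\item $\Var F\le\Lambda(T,k_1,k_2)\,\cE(F,F)$.
\end{enumerate}
\end{theorem}

By completeness there are $\chi_j\in C_0^\infty(M)$ with $0\le\chi_j\le1$,
$\chi_j\to1$ pointwise and $|\nabla\chi_j|\le1/j$. Multiplying $f$ by
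$\chi_j\otimes\dots\otimes\chi_j$ shows that inequalities of type (i) and (ii)
extend to all bounded smooth $f$ with bounded gradient. Such $f$ may thus be
used as test functions for the gap. Applying (i) to $1+\delta F$ and letting
$\delta\to0$ gives (ii), so the optimality in Theorem \ref{th1} carries over
to (i).

The proof of Theorem \ref{LSI} rests on a deterministic statement. In view of
Section \ref{S3} we allow $k_1\le k_2$ to be continuous functions on $[0,T]$,
and put $\rho(t,p)=|p-k(t)|+\tilde k(t)$. We call $A$ \emph{admissible} if it
is measurable and $\|A_t-k(t)\,\id\|\le\tilde k(t)$ for all $t$. For
$\eta\in(0,1)$ consider the terminal value problem
\begin{equation}\label{riccati}
 2p'(t)=p(t)^2-\frac1\eta\,\rho\big(t,p(t)\big)^2,\qquad p(T)=0 .
\end{equation}
The right-hand side is locally Lipschitz in $p$, so there is a unique maximal
solution.

\begin{proposition}\label{prop}
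Let $\eta\in(0,1)$.
\begin{enumerate}[\rm(i)]
\item If the solution of \eqref{riccati} exists on all of $[0,T]$, then
$\|S_A\|^2\le(1-\eta)^{-1}$ for every admissible $A$, in every dimension.
\item Otherwise it exists on an interval $(t_*,T]$ with $t_*\ge0$. Let $d=1$,
and put $A_t=k_2(t)$ if $t>t_*$ and $p(t)<k(t)$, and $A_t=k_1(t)$ for all
other $t$. Then $\|S_Av\|_2^2=(1-\eta)^{-1}\|v\|_2^2$ for some $v\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $y$ and $v$ be related by \eqref{ode} and put $w=\frac12(A-p\,\id)y$. Then
$y'+\frac12py=v-w$. Squaring and using \eqref{riccati}, we get almost
everywhere on the domain of $p$
$$|y'|^2+\tfrac12\big(p|y|^2\big)'=|v-w|^2+\tfrac14(2p'-p^2)|y|^2
 =|v-w|^2-\frac{\rho^2|y|^2}{4\eta},$$
where $\rho=\rho(t,p(t))$. We insert
$$|v-w|^2=\frac{|v|^2}{1-\eta}+\frac{|w|^2}\eta
 -\frac{|\eta v+(1-\eta)w|^2}{\eta(1-\eta)}$$
and obtain
\begin{equation}\label{square}
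 \frac{|v|^2}{1-\eta}-|y'|^2-\tfrac12\big(p|y|^2\big)'
 =\frac{|\eta v+(1-\eta)w|^2}{\eta(1-\eta)}+\frac{\rho^2|y|^2-4|w|^2}{4\eta}.
\end{equation}

(i) For admissible $A$ we have $\|A_t-p(t)\,\id\|\le\rho$, so the right-hand
side of \eqref{square} is nonnegative. Integrate over $[0,T]$. The boundary
terms vanish because $y_0=0$ and $p(T)=0$.

(ii) Put $\sigma=(1-\eta)/\eta>0$. For large $|p|$, equation \eqref{riccati}
reads $2p'=-\sigma p^2+O(|p|)$, and in particular $p'<0$. Hence, if the
solution does not exist on $[0,T]$, then $p(t)\to+\infty$ as
$t\downarrow t_*$ for some $t_*\in[0,T)$. Near $t_*$ we have
$(1/p)'=\sigma/2+O(1/p)$. This gives first $1/p=O(t-t_*)$ and then
$1/p=\sigma(t-t_*)/2+O((t-t_*)^2)$, that is,
\begin{equation}\label{pole}
 \frac{\sigma p(t)}2=\frac1{t-t_*}+O(1)\qquad\text{on }(t_*,T].
\end{equation}
Define $y=0$ on $[0,t_*]$, and on $(t_*,T]$ let $y$ solve
$$y'=\tfrac12\big(\sigma p-A/\eta\big)y,\qquad y_T=1 .$$
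By \eqref{pole}, $y_t/(t-t_*)$ has a bounded logarithmic derivative. So $y$ is
Lipschitz on $[0,T]$ and $p(t)y_t^2\to0$ as $t\downarrow t_*$. On $(t_*,T]$
the function $v=y'+\frac12Ay$ equals $\frac12\sigma(p-A)y=-\sigma w$, and
$|A-p|=\rho$ by the choice of $A$. Both terms on the right of \eqref{square}
therefore vanish. Integration over $(t_*,T]$ gives
$\|v\|_2^2=(1-\eta)\|y'\|_2^2>0$.
\end{proof}

For the rest of this section $k_1,k_2$ are constants. We call the case
$k_1=k_2\ge0$ \emph{degenerate}. In all other cases $\rho>0$ on $[0,\infty)$
and $\eta_*=\inf_{p>0}\rho(p)^2/p^2$; the infimum is attained at $p=k$ if
$k_1>0$, and is the limit at infinity if $k_1\le0$. For $\eta<\eta_*$ the
denominator in \eqref{Phi} is thus at least $(1-\eta/\eta_*)\rho^2$. It follows
that $\Phi$ is finite, continuous and strictly increasing, with $\Phi(0+)=0$.
For $\eta=\eta_*$ the integral diverges: if $k_1>0$ the denominator is locally
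Lipschitz and vanishes at $p=k$, and if $k_1\le0$ it is $O(p)$ at infinity. By
monotone convergence $\Phi(\eta_*-)=\infty$. So \eqref{Lambda} makes sense,
and $\Lambda$ is nondecreasing in $T$ and tends to $1$ as $T\to0$.

\begin{proof}[Proof of Theorem \ref{LSI}]
We claim that
\begin{equation}\label{norm}
 \|S_A\|^2\le\Lambda(T,k_1,k_2)\qquad\text{for all admissible }A .
\end{equation}
In the degenerate case $A=k\,\id$ with $k\ge0$, and
$$\|v\|_2^2=\|y'\|_2^2+\frac k2|y_T|^2+\frac{k^2}4\|y\|_2^2\ge\|y'\|_2^2 .$$
In the other cases let $0<\eta<\eta_*$. Separating variables, the solution of
\eqref{riccati} is nonnegative and is given by
\begin{equation}\label{separate}
 T-t=\int_0^{p(t)}\frac{2\eta\,\vd q}{\rho(q)^2-\eta q^2}.
\end{equation}
It exists on $[0,T]$ if and only if $\Phi(\eta)>T$, that is, $\eta>\eta_T$.
Proposition \ref{prop}(i) and the limit $\eta\downarrow\eta_T$ prove
\eqref{norm}.

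Under \eqref{pinch} the process $A_t=u_t^{-1}\Ric^Z_{X_t}u_t$ is admissible
along every path. By \eqref{damped} and \eqref{norm},
$\|\tilde DF\|_2^2\le\Lambda(T,k_1,k_2)\|DF\|_2^2$ almost surely. Now (i)
follows from \eqref{dLSI}, and (ii) from \eqref{CO}, which gives
$\Var F\le\E\|\tilde DF\|_2^2$.
\end{proof}

To prove optimality we begin with linear equations, for which nothing is lost
in the last step.

\begin{proposition}\label{gauss}
Let $A$ be deterministic, bounded and measurable, and let $Y$ solve
$\vd Y_t=\vd B_t-\frac12A_tY_t\,\vd t$, $Y_0=0$. For each
$0<\lambda<\|S_A\|^2$ there are $0<t_1<\dots<t_m\le T$ and
$f\in C_0^\infty((\R^d)^m)$ such that
\begin{equation}\label{test}
 \Var f(Y_{t_1},\dots,Y_{t_m})>\lambda\sum_{i,j=1}^m(t_i\wedge t_j)\,
 \E\big[\langle\nabla_if,\nabla_jf\rangle(Y_{t_1},\dots,Y_{t_m})\big].
\end{equation}
\end{proposition}

\begin{proof}
By density there is a step function $\varphi=\sum_ic_i\one_{[0,t_i)}$ with
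$\|S_A^*\varphi\|_2^2>\lambda\|\varphi\|_2^2$. Since
$Y_t=\int_0^tJ_{t,s}\,\vd B_s$, formula \eqref{adjoint} gives
$\sum_i\langle c_i,Y_{t_i}\rangle=\int_0^T\langle(S_A^*\varphi)_s,\vd B_s\rangle$.
For the linear function $f_0(y)=\sum_i\langle c_i,y_i\rangle$ the two sides of
\eqref{test} are therefore $\|S_A^*\varphi\|_2^2$ and
$\lambda\|\varphi\|_2^2$. Take $f=\chi(\cdot/a)f_0$, where $\chi\in C_0^\infty$
equals $1$ near the origin. By dominated convergence \eqref{test} holds for
large $a$.
\end{proof}

\begin{remark}\label{nonsym}
If $\Ric^Z$ is not symmetric, bounds on its quadratic form alone give no
estimate of the gap. Let $M=\R^2$ and $Z(x)=\omega Ix$, where $I$ is the
rotation by $\pi/2$, so that $\langle\Ric^Zv,v\rangle=0$ for all $v$. With
$A=-\omega I$ and $y_t=t\,\e^{\omega tI/2}e_1$, Proposition \ref{gauss} gives
$\gap(\cL)^{-1}\ge1+\omega^2T^2/12$ for paths from the origin.

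Fang and Wu \cite{FW} assume instead that the symmetric part of $\Ric^Z$ is at
least $K$ and that $\|\Ric^Z\|\le K'$. Then
$\|\Ric^Z-p\,\id\|^2\le p^2-2Kp+K'^2$ for $p\ge0$. Taking the right-hand side
as $\rho(p)^2$, the same proof gives $\gap(\cL)\ge1-\eta$ for every
$\eta\in(0,1)$ such that $\rho(p)^2>\eta p^2$ on $[0,\infty)$ and
$\Phi(\eta)>T$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th1}]
Estimate \eqref{main} is Theorem \ref{LSI}(ii). We turn to optimality and write
$\Lambda=\Lambda(T,k_1,k_2)$.

Let $f\in C_0^\infty(M)$ with $\nabla f(x)\ne0$ and $F=f(X_t)$. As $t\to0$, both
$\Var F$ and $\cE(F,F)$ equal $t|\nabla f|^2(x)+o(t)$. Hence we always have
\begin{equation}\label{gaple1}
 \gap(\cL)\le1 .
\end{equation}
In the degenerate case equality thus holds in \eqref{main} for every example,
in particular for $\R^d$ with $Z(x)=-kx$, and for a round sphere or a Euclidean
space with $\Ric=k$ and $Z=0$. From now on we exclude this case and fix
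$\lambda\in(1,\Lambda)$. It suffices to construct examples with
$\gap(\cL)^{-1}>\lambda$.

\smallskip
\emph{Step 1: the curvature profile.} For $\eta=\eta_T$ the solution
\eqref{separate} blows up at $t_*=0$. Proposition \ref{prop}(ii) yields a
function $A:[0,T]\to\{k_1,k_2\}$ and a Lipschitz function $y\not\equiv0$ with
$y_0=0$ and $\|y'\|_2^2=\Lambda\|y'+\frac12Ay\|_2^2$.

If $k\le0$, then $A\equiv k_1<0$ because $p\ge0$, and we put $k_0=k_1$. If
$k>0$, we put $k_0=k$, which lies in $(k_1,k_2)$. We then approximate $A$ almost
everywhere by smooth functions with values in $[k_1,k_2]$ that equal $k_0$ near
$0$ and $T$, keeping $y$ fixed. In both cases we arrive at a smooth
$A:[0,T]\to[k_1,k_2]$, equal to $k_0\neq0$ near the endpoints, with
$\|S_A\|^2>\lambda$. Fix $t_1,\dots,t_m$ and $f\in C_0^\infty(\R^m)$ as in
Proposition \ref{gauss}.

\smallskip
\emph{Step 2: a drift on the line.} Let
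$\xi(t)=\int_0^t\exp(-\frac12\int_0^sA_r\,\vd r)\,\vd s$. This function is
strictly increasing, so $\beta(\xi(t))=\xi'(t)$ defines a smooth positive
function $\beta$ on $[0,\xi(T)]$, with
$$\beta'(\xi(t))=-\tfrac12A_t .$$
Near both endpoints $\beta$ is affine with slope $-k_0/2$, and we extend it
affinely to $\R$. If $k_0<0$, then $\beta$ is affine everywhere, hence odd about
its zero $\xi_*$. If $k_0>0$, then $\beta$ has a zero $\xi_*>\xi(T)$ and is
affine near it. We redefine $\beta$ on $(\xi_*,\infty)$ by
$\beta(\xi_*+s)=-\beta(\xi_*-s)$. In either case $\beta$ is smooth and odd about
$\xi_*$, and $-2\beta'$ takes values in $[k_1,k_2]$ and equals $k_0$ outside a
bounded set.

For $N\ge1$ put
$$V(r)=2N\beta(\xi_*+r/N),\qquad K=-V',\qquad r_0=-N\xi_* .$$
Then $V$ is odd, $K$ is even, and $k_1\le K\le k_2$. For a real Brownian motion
$W$, let
\begin{equation}\label{zeta}
 \vd\zeta_t=\vd W_t+\tfrac12V(\zeta_t)\,\vd t,\qquad\zeta_0=r_0 .
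\end{equation}
The process $Y^N_t=\zeta_t-N(\xi(t)-\xi_*)$ starts at $0$ and satisfies
$$\vd Y^N_t=\vd W_t+N\big[\beta\big(\xi(t)+Y^N_t/N\big)-\beta(\xi(t))\big]\vd t .$$
As $\beta'$ is bounded, Gronwall's lemma gives
$\sup_{t\le T}|Y_t^N|\le C\sup_{t\le T}|W_t|$ with $C$ independent of $N$. As
$\beta''$ is bounded, the drift equals $-\frac12A_tY^N_t+O(|Y^N_t|^2/N)$. By
Gronwall's lemma again, $Y^N$ converges almost surely, uniformly on $[0,T]$, to
the process $Y$ of Proposition \ref{gauss} driven by $W$. By bounded
convergence, \eqref{test} holds with $Y^N$ in place of $Y$ for some $N$, which we
now fix. In other words, a translate $\psi\in C_0^\infty(\R^m)$ of $f$ satisfies
\begin{equation}\label{test2}
 \Var\psi(\zeta_{t_1},\dots,\zeta_{t_m})>\lambda\sum_{i,j}(t_i\wedge t_j)\,
 \E\big[(\partial_i\psi\,\partial_j\psi)(\zeta_{t_1},\dots,\zeta_{t_m})\big].
\end{equation}

On $\R^d$ take the gradient field $Z(x)=(V(x_1),-kx_2,\dots,-kx_d)$. Then
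$\Ric^Z$ is diagonal with entries $K(x_1),k,\dots,k$, so \eqref{pinch} holds.
For the diffusion from $(r_0,0,\dots,0)$, \eqref{test2} says that
$\gap(\cL)^{-1}>\lambda$. This proves (a).

\smallskip
\emph{Step 3: warped products.} Choose $R>0$ with $K(r)=k_0$ for $|r|\ge R$. For
$n\ge2$ let $h_n$ be the solution of
$$h_n''=-\frac Kn\,h_n,\qquad h_n(0)=1,\quad h_n'(0)=0 .$$
It is even. Let $I_n$ be the largest interval around $0$ on which $h_n>0$.
Uniformly on compact sets, $h_n=1+O(1/n)$ and $nh_n'(r)=-\int_0^rKh_n\to V(r)$.
So each compact set lies in $I_n$ for large $n$, and
\begin{equation}\label{Vn}
 V_n:=nh_n'/h_n\to V\qquad\text{locally uniformly}.
\end{equation}
On $\{|r|\ge R\}$ the function $(h_n')^2+k_0h_n^2/n$ is a constant $c_n$, and
$nc_n\to k_0$. Let $\Sigma_n$ be the simply connected $n$-dimensional space
form of curvature $c_n$, and give $I_n\times\Sigma_n$ the metric
$\vd r^2+h_n(r)^2g_{\Sigma_n}$. Its Ricci endomorphism has the eigenvalue
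$-nh_n''/h_n=K(r)$ in the direction $\nabla r$, and on the orthogonal complement
the eigenvalue
$$\mu_n(r)=\frac{K(r)}n+(n-1)\,\frac{c_n-h_n'(r)^2}{h_n(r)^2}.$$

If $k_0<0$, then $K\equiv k_1$, $h_n(r)=\cosh(r\sqrt{|k_1|/n})$ and $c_n=k_1/n$.
The warped product is the hyperbolic space $M_n$ of dimension $n+1$ with
$\Ric=k_1$.

If $k_0>0$, then for large $n$ we have $c_n>0$, $I_n=(-r_n,r_n)$ with
$R<r_n<\infty$, and
$$h_n(r)=\sqrt{nc_n/k_0}\;\sin\big(\sqrt{k_0/n}\,(r_n-|r|)\big),\qquad R\le|r|<r_n .$$
On each of these two regions the metric is the round metric of curvature $k_0/n$
in polar coordinates. Adding the two poles, we obtain a smooth rotationally
symmetric sphere $M_n$ with $\Ric=k_0$ on $\{|r|\ge R\}$. On $[-R,R]$ we have
$h_n\to1$ and $n(h_n')^2\to0$ uniformly, so $\mu_n\to k_0\in(k_1,k_2)$
uniformly. Thus in both cases $k_1\le\Ric\le k_2$ on $M_n$ for large $n$.

\smallskip
\emph{Step 4: Brownian motion on $M_n$.} Away from the poles $|\nabla r|=1$ and
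$\Delta r=V_n(r)$. Since $V_n'=-K-V_n^2/n$, the Weitzenb\"ock formula gives
$$\tr\nabla^2(\nabla r)=\nabla\Delta r+\Ric^\sharp\nabla r
 =-\frac{V_n(r)^2}n\,\nabla r .$$
Let $X$ be Brownian motion on $M_n$ from a point with $r=r_0$, and put
$e_t=u_t^{-1}\nabla r(X_t)$. Fix $\ell>|r_0|$, let $n$ be so large that
$[-\ell,\ell]\subset I_n$, and let $\tau$ be the first time at which
$|r(X_t)|=\ell$. Then $W_t=\int_0^t\langle e_{s\wedge\tau},\vd B_s\rangle$ is a
real Brownian motion. Up to time $\tau$, It\^o's formula gives
$$\vd r(X_t)=\vd W_t+\tfrac12V_n(r(X_t))\,\vd t,\qquad
 \vd e_t=\vd m_t-\frac{V_n(r(X_t))^2}{2n}\,e_t\,\vd t,$$
where $m$ is a stochastic integral with bounded integrand.

Let $\zeta$ solve \eqref{zeta} with this $W$; its law depends neither on $n$ nor
on $\ell$. Since $V$ is Lipschitz, Gronwall's lemma and \eqref{Vn} give
$$\sup_{t\le T\wedge\tau}|r(X_t)-\zeta_t|\le\delta_n
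 :=C\sup_{[-\ell,\ell]}|V_n-V|\to0 .$$
In particular $\P(\tau\le T)\le\P(\sup_{t\le T}|\zeta_t|\ge\ell-\delta_n)$. As
$e_t$ is a unit vector, we also have, for $t\le T$,
$$\E|e_{t\wedge\tau}-e_0|^2=2-2\,\E\langle e_{t\wedge\tau},e_0\rangle
 \le\frac Tn\sup_{[-\ell,\ell]}V_n^2\to0 .$$
Let $n\to\infty$ and then $\ell\to\infty$. We conclude that
$(r(X_{t_i}))_{i\le m}$ converges in law to $(\zeta_{t_i})_{i\le m}$ and that
$\langle e_{t_i},e_{t_j}\rangle\to1$ in probability.

Finally let $F_n=\psi(r(X_{t_1}),\dots,r(X_{t_m}))$. For large $n$ the support of
$\psi$ lies in $I_n^m$, so $F_n$ is given by a bounded smooth function on
$M_n^m$ with bounded gradient. Moreover
$$\cE(F_n,F_n)=\sum_{i,j}(t_i\wedge t_j)\,\E\big[(\partial_i\psi\,\partial_j\psi)
 (r(X_{t_1}),\dots,r(X_{t_m}))\,\langle e_{t_i},e_{t_j}\rangle\big].$$
Hence $\Var F_n$ and $\lambda\cE(F_n,F_n)$ converge to the two sides of
\eqref{test2}. For large $n$ we get $\gap(\cL)^{-1}>\lambda$ on $M_n$, which
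proves (b).
\end{proof}

\begin{proof}[Proof of Remark \ref{explicit} and Theorem \ref{th2}]
The degenerate case is trivial, so we exclude it. Write $\sqrt{\eta_T}=s=\tanh z$,
so that $\Lambda=\cosh^2z$. For $c\ne0$, on an interval where $|p-c|>s|p|$,
$$\int\frac{2s^2\,\vd p}{(p-c)^2-s^2p^2}=-\frac{2s}c\artanh\frac{sp}{p-c}.$$
If $k\le0$, then $\rho(p)=p-k_1$ on $[0,\infty)$, and $\Phi(s^2)=2sz/|k_1|$. This
gives \eqref{z1}. If $k>0$, then $\rho(p)=k_2-p$ on $[0,k]$, and this interval
contributes $(2s/k_2)\artanh(sk/\tilde k)$. On $[k,\infty)$ we have
$\rho(p)=p-k_1$, and the contribution is
$$\frac{2s}{k_1}\Big(\artanh\frac{sk}{\tilde k}-z\Big)\quad\text{if }k_1\ne0,
 \qquad\frac{4s^2}{(1-s^2)k_2}\quad\text{if }k_1=0 .$$
This gives \eqref{z3} and \eqref{z2}.

If $k>0$, then as $\eta\to0$,
$$\Phi(\eta)=2\eta\int_0^\infty\frac{\vd p}{\rho(p)^2}+O(\eta^2),\qquad
 \int_0^\infty\frac{\vd p}{\rho(p)^2}=\frac2{\tilde k}-\frac1{k_2}
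 =\frac{3k_2+k_1}{k_2(k_2-k_1)},$$
which proves (i). For (ii) put $a=|k_1|T/2$. By \eqref{z1},
$z^2=a+a^2/3+O(a^3)$, and so $\cosh^2z=1+a+2a^2/3+O(a^3)$.

As $T\to\infty$, $\eta_T$ increases to $\eta_*$. For $k_1>0$ we have
$(1-\eta_*)^{-1}=k^2/(k_1k_2)$, which proves (iii). For $k_1\le0$ we get
$z\to\infty$. If $k_1=0$, then \eqref{z2} reads
$\Lambda=1+k_2T/4-\frac12z\tanh z$ and shows that $z=O(\log T)$, which proves
(iv). If $k_1<0$, then $2z=|k_1|T+o(1)$ in case \eqref{z1}. In case \eqref{z3},
since $2\artanh(k/\tilde k)=\log(k_2/|k_1|)$,
$$2z=|k_1|T+\Big(1+\frac{k_1}{k_2}\Big)\log\frac{k_2}{|k_1|}+o(1).$$
As $\cosh^2z\sim\e^{2z}/4$, (v) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
\emph{Upper bound.} For $\kappa\ge0$ use \eqref{gaple1}. For $\kappa<0$ choose
$f\in C_0^\infty(M)$ such that $\nabla f(x)$ is a unit eigenvector for $\kappa$
and $\Hess f(x)=0$, and let $F=f(X_T)$. For $h\in C_0^\infty(M)$ we have
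$\E h(X_T)=(h+TLh+\frac12T^2L^2h)(x)+o(T^2)$. Applied to $f$, $f^2$ and
$|\nabla f|^2$, this gives
\begin{align*}
 \Var F&=T+\tfrac12T^2\big(L|\nabla f|^2+2\langle\nabla f,\nabla Lf\rangle\big)(x)+o(T^2),\\
 \cE(F,F)&=T+T^2L|\nabla f|^2(x)+o(T^2).
\end{align*}
By Bochner's formula, $L|\nabla f|^2-2\langle\nabla f,\nabla Lf\rangle=\kappa$ at
$x$. Hence $\cE(F,F)/\Var F=1+\kappa T/2+o(T)$.

\smallskip
\emph{Lower bound.} Let $T\le1$, $\Lambda=\Lambda(T,k_1,k_2)$ and
$\Lambda_1=\Lambda(1,k_1,k_2)$. By \eqref{gaple1} it suffices to consider
$F\in\FC$ with $\Var F=1$ and $\cE(F,F)\le2$. Let
$v_t=\E[\tilde D_tF|\mathscr F_t]$, and let $y$ solve \eqref{ode} with
$A_t=u_t^{-1}\Ric^Z_{X_t}u_t$. By \eqref{CO} and \eqref{damped},
\begin{equation}\label{dual}
 1=\E\|v\|_2^2=\E\langle\tilde DF,v\rangle_2=\E\langle DF,y'\rangle_2
 \le\cE(F,F)^{1/2}\big(\E\|y'\|_2^2\big)^{1/2}.
\end{equation}
Put $\omega_T=\sup_{t\le T}\|A_t-A_0\|$. Then $\omega_T\le2\tilde k$, and
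$\E\omega_T^2\to0$ as $T\to0$ by continuity of $A$. Since $A_0$ is symmetric and
$|y_t|\le\int_0^T|y'_s|\,\vd s\le\sqrt T\|y'\|_2$,
\begin{align*}
 \|v\|_2^2&\ge\|y'\|_2^2+\tfrac12\langle A_0y_T,y_T\rangle
 +\int_0^T\langle y_t',(A_t-A_0)y_t\rangle\,\vd t\\
 &\ge\|y'\|_2^2-T\big(\tfrac12\kappa^-+\omega_T\big)\|y'\|_2^2 .
\end{align*}
Using $\|y'\|_2^2\le\Lambda\|v\|_2^2$ in the last term, we find
\begin{equation}\label{almost}
 \E\|y'\|_2^2\le1+T\Lambda\Big(\tfrac12\kappa^-+\E\big[\omega_T\|v\|_2^2\big]\Big).
\end{equation}

It remains to show that $\E[\omega_T\|v\|_2^2]\to0$ uniformly in $F$. Let
$G=F-\E F$. Theorem \ref{LSI}(i) gives $\E[G^2\log G^2]\le4\Lambda_1$. Since
$s\log s\ge-1$, we have for $a>1$
$$\E\big[G^2\one_{\{|G|>a\}}\big]\le\frac{4\Lambda_1+1}{2\log a}=:\varepsilon_a .$$
Let $v^1$ and $v^2$ be the integrands in the martingale representations of
$G\one_{\{|G|\le a\}}$ and $G\one_{\{|G|>a\}}$. Then $v=v^1+v^2$ and
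$\E\|v^2\|_2^2\le\varepsilon_a$. By the Burkholder-Davis-Gundy inequality,
$\E\|v^1\|_2^4\le c^2a^4$ with a universal constant $c$. Therefore
$$\E\big[\omega_T\|v\|_2^2\big]\le2ca^2\big(\E\omega_T^2\big)^{1/2}+4\tilde k\varepsilon_a .$$
The right-hand side does not depend on $F$, and it tends to $0$ if we let
$T\to0$ and then $a\to\infty$. As $\Lambda\to1$, \eqref{dual} and \eqref{almost}
give $\gap(\cL)^{-1}\le1+\kappa^-T/2+o(T)$.
\end{proof}

\section{Extension to evolving manifolds}\label{S3}

Now let $M$ carry complete metrics $(g_t)_{t\in[0,T_c)}$ that are $C^1$ in $t$,
and a $C^{1,\infty}$-family of vector fields $Z_t$. We assume that the diffusion
$X$ generated by $L_t=\frac12(\Delta_t+Z_t)$ does not explode before $T_c$, and
fix $T<T_c$. The horizontal lift of \cite{ACT} consists of isometries
$u_t:\R^d\to(T_{X_t}M,g_t)$. We define $D_tF$, $\cE$ and $\gap(\cL)$ as in
Section \ref{S1}, the $i$-th gradient being taken with respect to $g_{t_i}$. The
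relevant curvature is the endomorphism
$$\mathcal R^Z_t=\Ric_t^\sharp-\nabla^tZ_t-(\partial_tg_t)^\sharp .$$
With $A_t=u_t^{-1}\mathcal R_t^Z(X_t)u_t$, the damped gradient is again
$\tilde DF=S_A^*DF$. When $\mathcal R^Z$ is bounded on $[0,T]\times M$,
\begin{equation}\label{evolLSI}
 \Ent(F^2)\le2\,\E\|\tilde DF\|_2^2,\qquad\Var F\le\E\|\tilde DF\|_2^2,
 \qquad F\in\FC;
\end{equation}
see \cite[Theorem 4.3]{Ch} and \cite[Section 3]{CT}.

For continuous functions $k_1\le k_2$ on $[0,T]$ define
$$\tilde\Lambda(T,k_1,k_2)=\inf\Big\{\frac1{1-\eta}:\ \eta\in(0,1),\
 \text{\eqref{riccati} has a solution on }[0,T]\Big\}.$$

\begin{theorem}\label{th4}
Assume that $\|\mathcal R_t^Z-k(t)\,\id\|\le\tilde k(t)$ for $t\in[0,T]$, in the
operator norm of $g_t$. Then $\tilde\Lambda=\tilde\Lambda(T,k_1,k_2)$ is finite,
and
$$\Ent(F^2)\le2\tilde\Lambda\,\cE(F,F)\quad(F\in\FC),\qquad
 \gap(\cL)^{-1}\le\tilde\Lambda .$$
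For every pair $k_1\le k_2$ the constant is optimal, even among examples with
$M=\R$ and $Z_t=0$. If $k_1,k_2$ are constant, then
$\tilde\Lambda=\Lambda(T,k_1,k_2)$, so that Theorem \ref{th2} applies to it.
\end{theorem}

\begin{proof}
By Proposition \ref{prop}(i), $\|S_A\|^2\le\tilde\Lambda$ for all admissible $A$.
If $1<\lambda<\tilde\Lambda$, then \eqref{riccati} with $\eta=1-1/\lambda$ has no
solution on $[0,T]$. Proposition \ref{prop}(ii) then gives a scalar admissible
$A$ with $\|S_A\|^2\ge\lambda$. Since always $\|S_A\|\ge1$, we obtain
\begin{equation}\label{sup}
 \tilde\Lambda=\sup\big\{\|S_A\|^2:\ A\text{ scalar and admissible}\big\}.
\end{equation}
The supremum is finite because admissible functions are uniformly bounded. For
constant $k_1,k_2$ it equals $\Lambda(T,k_1,k_2)$, by \eqref{norm} and, in the
nondegenerate case, Step 1 of the proof of Theorem \ref{th1}. The two
inequalities follow from \eqref{evolLSI} and
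$\|\tilde DF\|_2^2\le\tilde\Lambda\|DF\|_2^2$.

For optimality let $0<\lambda<\tilde\Lambda$. By \eqref{sup} there are a scalar
admissible $A$ and a function $y$ with $y_0=0$ and
$\|y'\|_2^2>\lambda\|y'+\frac12Ay\|_2^2$. Write $A=(1-\chi)k_1+\chi k_2$ with
$0\le\chi\le1$. Approximating $\chi$ almost everywhere by continuous functions
with values in $[0,1]$, we may assume that $A$ is continuous. Extend it
continuously beyond $T$, put $a(t)=\int_0^tA_s\,\vd s$, and take
$$M=\R,\qquad g_t=\e^{-a(t)}\vd x^2,\qquad Z_t=0 .$$
Then $\mathcal R^Z_t=A_t\,\id$, $u_t=\e^{a(t)/2}\partial_x$, and the diffusion
from $0$ is $X_t=\int_0^t\e^{a(s)/2}\vd B_s$. Its $g_t$-arclength coordinate
$Y_t=\e^{-a(t)/2}X_t$ solves $\vd Y_t=\vd B_t-\frac12A_tY_t\,\vd t$. For
$F=f(Y_{t_1},\dots,Y_{t_m})$ we have
$D_tF=\sum_i\one_{\{t<t_i\}}\partial_if(Y_{t_1},\dots,Y_{t_m})$. Proposition
\ref{gauss} therefore gives $\gap(\cL)^{-1}>\lambda$. The log-Sobolev constant is
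optimal as well, since that inequality implies the Poincar\'e inequality.
\end{proof}

\end{document}
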